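# Order, diameter and spectral radius below 3/√2: the exact bound and new minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lan and Lu proved that a closed quipu of order $n\ge13$ with spectral radius below $3/\sqrt2$ has diameter greater than $n/3$. We determine the exact maximum order of a graph with spectral radius below $3/\sqrt2$ and diameter at most $D$, for every $D\ge640$. We also find all graphs of order $n$ and diameter $D$ with minimum spectral radius in two new ranges of linear size: $(7n-26)/8\le D\le n-5$, and $(7n+8)/16\le D<n/2$ with $n$ even. For $(2n-1)/3\le D\le n-4$ we give the minimum by an explicit recursion.

## 1. Introduction

Graphs are finite, simple and connected. We write $\rho(G)$ for the adjacency spectral radius and put $\lambda_*=3/\sqrt2$. No graph has $\rho=\lambda_*$, since $\lambda_*$ is not an algebraic integer.

A *closed quipu* is a cycle with pendant paths (*legs*) attached at one or more distinct vertices. An *open quipu* is a path (the *spine*) with legs attached at one or more distinct interior vertices. A *minimizer* is a graph of least spectral radius among graphs of order $n$ and diameter $D$. Its spectral radius is denoted $\rho_{\min}(n,D)$.

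### Previous results

Woo and Neumaier [12] showed that, apart from a few simple families, graphs with $\rho<\lambda_*$ are quipus. Lan and Lu [5] proved that if $\rho<\lambda_*$, then

$$D\ge \frac{2n-4}{3}\ \text{ for open quipus } (n\ge6),\qquad \frac n3<D\le\frac{2n-2}{3}\ \text{ for closed quipus } (n\ge13).\tag{1}$$

The bound $n/3$ was shown to be tight only asymptotically. It is the bound recorded in the survey [11], and I know of no improvement.

Van Dam and Kooij [2] asked for the minimizers and found them for $D\in\{1,2,\lfloor n/2\rfloor,n-3,n-2,n-1\}$. The later results are as follows.

* Lan and Lu [5] settled $n/2\le D\le(2n-7)/3$. Their journal version reaches $(2n-3)/3$, and Lan and Shi [7] settled $D=(2n-2)/3$.
* For $D=n-e$ and $n$ large, the minimizers are known for $e=4$ [13], $e=5$ [1] and $e=6,7,8$ [6].
* For fixed $e\ge9$ and sufficiently large $n$, Lan, Lu and Shi [6] found the leg lengths and bounded the gaps between legs, but did not determine the positions of the legs.

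### New results

Define
$$\mu(D)=\min\{3a+2b:\ a,b\in\mathbb Z_{>0},\ b\text{ even},\ ab\ge D+2\}.$$

**Theorem 1.** *Let $D\ge640$. A graph of order $n$ with diameter at most $D$ and $\rho\le\lambda_*$ exists if and only if*
$$n\le 3D+9-\mu(D).$$
*Consequently, every graph of order $n\ge1920$ with $\rho\le\lambda_*$ has diameter at least*
$$\frac{n-5+\sqrt{8n-8}}{3},$$
*and equality is attained for infinitely many $n$.*

(The examples $C_{m,2m+3,r}$ with $r$ even in [5, Remark 1.1] have diameter $(m+2)r+2m$. The term $2m$ is omitted in the arXiv version.)

A *necklace* is a closed quipu whose legs all have length one. Let $B(g,r)$ be the necklace on the cycle $\mathbb Z/g\mathbb Z$ with leaves attached at $\lfloor ig/r\rfloor$, $0\le i<r$. Since $B(tg,tr)$ covers $B(g,r)$, its spectral radius depends only on $g/r$. Denote it by $R(g/r)$.

**Theorem 2.** *Let $r=n-2D+1\ge3$.*

*(a) If $n$ is even and $D\ge(7n+8)/16$, then $B(2D-1,r)$ is the unique minimizer.*

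*(b) If $n$ is odd and $D\ge(7n+11)/16$, then every minimizer is a necklace of girth $2D-1$, and*
$$R\big((2D-1)/r\big)\le\rho_{\min}(n,D)<R\big((2D-4)/r\big).$$

**Theorem 3.** *Let $e\ge5$, $n\ge8e-26$ and $D=n-e$. The minimizers are exactly the trees obtained from the path $0,1,\dots,D$ by attaching legs of length two at $2$ and $D-2$ and, for each $i=1,\dots,e-5$, one leaf at an integer nearest to*
$$1+\frac{i(D-2)}{e-4}.$$
*Ties may be broken arbitrarily and independently.*

This solves the case $D=n-e$ for every $e\ge5$, with a threshold linear in $e$. The conclusion fails at $n=7e-22$ for every $e\ge6$ (Section 6).

For the last theorem, and throughout the paper, let $0<\theta\le\theta_*=\frac12\log2$ and $\lambda=2\cosh\theta$. Thus $2\cosh\theta_*=\lambda_*$. Put
$$w_m=\frac{\sinh m\theta}{\sinh\theta\,\sinh(m+1)\theta},\qquad L_m=\frac2\theta\operatorname{artanh}\frac{w_m}2\qquad(m\ge0).$$
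For $m\ge1$ put $E_m=m-1+L_{m-1}/2$ and
$$F_m(s)=\min\{t:\ \tanh((p-s)\theta)+\tanh((t-p)\theta)\ge w_m\text{ for some }p\in\mathbb Z\}.$$
We set $L_m=F_m=\infty$ if $w_m\ge2$, and $F_m(\infty)=\infty$. For $j\ge1$ define recursively
$$\Phi(j)=\min\big(\{E_j\}\cup\{F_m(\Phi(j-m)):1\le m<j\}\big).$$

**Theorem 4.** *Let $n\ge13$, $(2n-1)/3\le D\le n-4$ and $M=n-D-1$. Then $\rho_{\min}(n,D)=2\cosh\theta$, where $\theta$ is the least number in $(0,\theta_*]$ such that*
$$\min_{1\le m<M}\big(\Phi(M-m)+E_m\big)\le D.$$

We do not determine the leaf positions in Theorem 2(b). Between $2n/3$ and $7n/8$ we obtain the recursion but no closed form.

### Tools and credit

Besides (1), we use four known facts.

* **(K1)** [10, 12] A graph with $\rho\le\lambda_*$ is a path, a cycle, an open or closed quipu, or a dagger (a tree with $n=D+3$). A tree with $\rho\le2$ has $n\le D+3$.
* **(K2)** Passing to a subgraph does not increase $\rho$, and passing to a finite cover preserves it.
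* **(K3)** [4] If $\rho(G)>2$, subdividing an edge of an internal path strictly decreases $\rho$. An internal path has ends of degree at least three, possibly equal, and inner vertices of degree two.
* **(K4)** [7, Lemma 2.8] For $M\ge3$, take the spine $0,\dots,2M$ with legs of lengths $1$ and $M-1$ at $1$ and $M+1$. This tree has the same spectral radius as the spider with three arms of length $M$.

Our method cuts a quipu at the minima of its interpolated Perron vector, in the spirit of Neumann bracketing. The edge-weight bound in Section 2 is standard; compare [8]. Lemma 7 is Poincaré's classical ordering of periodic orbits of a circle map. Balanced sequences such as $\lfloor ig/r\rfloor$ solve many other optimization problems [9], and Exner [3] proved a continuous analogue of Proposition 8, in which equal spacing is possible.

## 2. Cells

Let $V_m=w_m\sinh\theta$. Then $V_0=0$ and $V_m=1/(\lambda-V_{m-1})$. Hence $w_m$ increases with $m$ and, for $m\ge1$, decreases with $\theta$. With $y=\exp(2\theta)$,
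$$w_m=\frac{2y(y^m-1)}{(y-1)(y^{m+1}-1)}.\tag{2}$$
In particular $w_m\ge w_1(\theta_*)=4/3$ for $m\ge1$.

An *$m$-cell* at $\theta$ is a real interval $[s,t]$ with an integer *mark* $p$ such that
$$\tanh((p-s)\theta)+\tanh((t-p)\theta)\ge w_m.\tag{3}$$
It is *tight* if equality holds. Since $w_m>1$, we have $s<p<t$. A cell therefore remains a cell when $\theta$ increases. The left side of (3) equals
$$\frac{2\sinh((t-s)\theta)}{\cosh((t-s)\theta)+\cosh((s+t-2p)\theta)}.\tag{4}$$
So every $m$-cell has length at least $L_m$. For a fixed interval, (4) is largest exactly when $p$ is an integer nearest to the midpoint.

At $\theta_*$, condition (3) reads
$$\frac1{2^{p-s}+1}+\frac1{2^{t-p}+1}\le\frac1{2^{m+1}-1}.$$
Thus every $m$-cell, at any $\theta\le\theta_*$, satisfies
$$p-s>m,\qquad t-p>m.\tag{5}$$
Also $L_m(\theta_*)=2\log_2(2^{m+2}-3)$. Since $1-x>4^{-x}$ for $0<x<1/2$,
$$2m+4-3\cdot2^{-m}<L_m(\theta_*)<2m+4.\tag{6}$$

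Define $\theta_0$ by $y=11/6$. There $w_2/2=1122/1115>1$. Also $w_1/2=66/85<7/9<\tanh(7\theta_0/2)$, because $y^7>64$. Hence
$$L_1(\theta_0)<7,\qquad L_m(\theta)=\infty\quad\text{for } m\ge2,\ \theta\le\theta_0.\tag{7}$$

**Tilings.** Describe a closed quipu of girth $g$ with $r$ legs by increasing positions $p_i$ and lengths $m_i$, for $i\in\mathbb Z$, with $p_{i+r}=p_i+g$ and $m_{i+r}=m_i$. A *tiling* is a real sequence with $s_{i+r}=s_i+g$ such that each $[s_{i-1},s_i]$, marked at $p_i$, is an $m_i$-cell. It is *tight* if all its cells are tight.

**Chains.** A *chain* of length $\ell\in\mathbb Z$ and weight $M$ consists of positive integers $m_1,\dots,m_r$ with $r\ge2$ and sum $M$, reals $s_1,\dots,s_{r-1}$, and integers $p_2,\dots,p_{r-1}$, subject to two conditions:

* $[s_{i-1},s_i]$, marked at $p_i$, is an $m_i$-cell for $1<i<r$;
* $s_1\ge E_{m_1}$ and $s_{r-1}\le\ell-E_{m_r}$.

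The chain is *tight* if all its cells are tight and both end inequalities are equalities.

When $\ell>M$, the *tree of the chain* has spine $0,\dots,\ell$ and a leg of length $m_i$ at $p_i$, where $p_1=m_1$ and $p_r=\ell-m_r$. By (5) and $E_m\ge m-1$, every chain satisfies
$$m_1+m_i\le p_i\le\ell-m_r-m_i\qquad(1<i<r).\tag{8}$$
So the positions increase, and no leg is longer than the distance from its base to either end of the spine. The tree therefore has diameter $\ell$ and order $\ell+M+1$.

**Lemma 5.** *(a) If a closed quipu has a tiling at $\theta$, then $\rho\le\lambda$. If $\rho=\lambda$, then the tiling is tight and*
$$\prod_{i=1}^r\frac{\cosh((p_i-s_{i-1})\theta)}{\cosh((s_i-p_i)\theta)}=1.\tag{9}$$

*(b) The tree of a chain at $\theta$ has $\rho\le\lambda$, with equality if and only if the chain is tight.*

*Proof.* We assign positive weights to directed edges, with $\tau(u,v)\tau(v,u)=1$. The edges of a leg of length $m$, directed away from its base, get weights $V_m,V_{m-1},\dots,V_1$. In (b), the two end segments of the spine are treated as legs too. For $p_i\le z<p_{i+1}$ put
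$$\tau(z,z+1)=\frac{\cosh((z+1-s_i)\theta)}{\cosh((z-s_i)\theta)}.$$

Let $S(u)=\sum_{v\sim u}\tau(u,v)$. At vertices of degree at most two, $S(u)=\lambda$. At the mark of a cell,
$$S(p_i)=\lambda-\sinh\theta\,\big[\tanh((p_i-s_{i-1})\theta)+\tanh((s_i-p_i)\theta)-w_{m_i}\big].\tag{10}$$
In (b), $S(p_1)=\lambda+2V_{m_1}-Q(s_1-m_1)$, where $Q(x)=\cosh((x+1)\theta)/\cosh(x\theta)$. We have
$$\frac1{Q(x)}=\cosh\theta-\sinh\theta\tanh((x+1)\theta),\qquad \frac1{2V_m}=\cosh\theta-\frac{w_{m-1}}2\sinh\theta.$$
Therefore
$$Q(x)\ge2V_m\iff m+x\ge E_m,\tag{11}$$
and the cases of equality correspond. The vertex $p_r$ is symmetric. Thus $S\le\lambda$ everywhere, and $S\equiv\lambda$ exactly in the tight case.

Let $f$ be the positive unit Perron vector. By the AM–GM inequality,
$$\rho=2\sum_{uv\in E(G)}f(u)f(v)\le\sum_uS(u)f(u)^2\le\lambda.$$
Equality forces $S\equiv\lambda$ and $\tau(u,v)=f(v)/f(u)$. Multiplying around the cycle gives (9). On a tree, the weights are always the ratios of a positive function, and this function is a $\lambda$-eigenvector when $S\equiv\lambda$. ∎

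**Lemma 6.** *Suppose $\rho(G)=2\cosh\theta$ with $0<\theta\le\theta_*$.*

*(a) If $G$ is a closed quipu, it has a tight tiling at $\theta$.*

*(b) Let $G$ be an open quipu with $r\ge2$ legs, of lengths $m_i$ at positions $p_1<\dots<p_r$. Choose its spine $0,\dots,\ell$ so that $m_1\le p_1$ and $m_r\le\ell-p_r$. Then $G$ has diameter $\ell$, and there is a chain at $\theta$ of length $\ell$ with these $m_i$ and with marks $p_2,\dots,p_{r-1}$. If this chain is tight, then $G$ is its tree.*

*Proof.* Let $f$ be the Perron vector. Its ratios along a leg are the weights used above. On the integers of $[p_i,p_{i+1}]$ it agrees with a unique function
$$f_i(z)=A_i\exp(z\theta)+B_i\exp(-z\theta).$$
In (b), define $f_0$ and $f_r$ on the end segments in the same way. The eigenvalue equation at $p_i$ gives
$$f_i(z)=f_{i-1}(z)-w_{m_i}f(p_i)\sinh((z-p_i)\theta).$$
Hence $A_i$ strictly decreases and $B_i$ strictly increases with $i$.

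In (a), periodicity gives $A_{i+r}=\exp(-g\theta)A_i$ and $B_{i+r}=\exp(g\theta)B_i$. So all $A_i$ and $B_i$ are positive.

In (b), $f_0$ is proportional to $\sinh((z+1)\theta)$, so
$$\frac{f_1'(p_1)}{\theta f_1(p_1)}=\coth((p_1+1)\theta)-w_{m_1}\le\coth2\theta-w_1=\tanh\theta<1.$$
This gives $B_1>0$. By symmetry $A_{r-1}>0$. So $A_i,B_i>0$ for $1\le i<r$.

In both cases, each of these $f_i$ is a positive multiple of $\cosh((z-s_i)\theta)$ for a unique real $s_i$. By the computation (10), the intervals $[s_{i-1},s_i]$ are tight cells. This proves (a).

In (b), the eigenvalue equation at $p_1$ reads $Q(s_1-p_1)=V_{p_1}+V_{m_1}\ge2V_{m_1}$. By (11),
$$s_1\ge E_{m_1}+(p_1-m_1),$$
and symmetrically at the other end. So we have a chain, and tightness forces $p_1=m_1$ and $p_r=\ell-m_r$. By (8) and the choice of spine, $G$ has diameter $\ell$. ∎

## 3. Proof of Theorem 1

First we show
$$\sqrt{24(D+2)}\le\mu(D)\le\big\lceil\sqrt{24(D+8)}\,\big\rceil.\tag{12}$$
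The lower bound is AM–GM. For the upper bound, call the right side $U$. Choose $a\equiv-U\pmod4$ with $|6a-U|\le12$, and put $b=(U-3a)/2$. Then $a>0$, $b$ is even, and $24ab=U^2-(6a-U)^2\ge24(D+2)$.

### Construction

Let $(a,b)$ attain $\mu(D)$. Then $a,b\ge4$, since otherwise $\mu(D)\ge2(D+2)/3$, contrary to (12). Put
$$h=a-2,\qquad r=b-1,\qquad\sigma=ab-D-2,\qquad M=rh-\sigma.$$
Then $r$ is odd and $D=h+M+2r$. Minimality gives $(a-1)b<D+2$, so $0\le\sigma\le r$. Hence
$$m_i=\lfloor iM/r\rfloor-\lfloor(i-1)M/r\rfloor\in\{h-1,h\}.$$

Place intervals of lengths $2m_1+4,\dots,2m_r+4$ consecutively, with integer endpoints, and mark their midpoints. Extend the last interval by one. By (6), this is a tiling at $\theta_*$ of a closed quipu of girth $g=2M+4r+1$. By Lemma 5 it has $\rho\le\lambda_*$. Its order is
$$3M+4r+1=3D+9-3a-2b.$$

Two vertices that do not lie on different legs are at distance at most $h+\lfloor g/2\rfloor=D$. Two different legs have indices $i$ and $i+d$ with $1\le d\le(r-1)/2$. Their tips are at distance at most $2(m_i+\dots+m_{i+d})+4d+1$. Now
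$$2(m_i+\dots+m_{i+d})<\frac{(r+1)M}{r}+2\le M+h+2.$$
So this distance is at most $(M+h+1)+(2r-1)=D$.

All smaller orders are obtained by deleting leaves successively, and then taking shorter cycles, $K_2$ and $K_1$.

### Upper bound

Let $G$ have order $n$, diameter at most $D$ and $\rho\le\lambda_*$. If $G$ is not a closed quipu, then (K1) and (1) give $n\le2D+1$, which suffices by (12).

So let $G$ be a closed quipu of girth $g$, with $r$ legs of total length $M$. By Lemma 6 it has a tiling, which is also a tiling at $\theta_*$. Put
$$h=D-\lfloor g/2\rfloor,\quad W=g-2M,\quad\omega=\lfloor W/2\rfloor,\quad\eta=3\sum_{i=1}^r2^{-m_i},\quad T=3D+9-n.$$
The diameter bound gives $m_i\le h$ for all $i$. Summing the cell lengths and using (6) gives
$$W>4r-\eta>0.\tag{13}$$
The definitions give
$$D=h+M+\omega,\qquad T=3h+3\omega-W+9>0.\tag{14}$$
Suppose for a contradiction that $T<\mu(D)$. By (12),
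$$T^2<24(D+8).\tag{15}$$

**Step 1: $h\ge14$ and $r\le7h$.** Since $4-3\cdot2^{-m}\ge4m/(m+1)\ge2$, (13) gives $W\ge4M/(h+1)$ and $W\ge2r$. Put $u=h+3$. By (14), $W\le2T-6u+3$, and therefore
$$D+3\le u+\frac{uW}4\le\frac{u(2T-6u+7)}4.$$
Substituting in (15) yields $(T-6u)^2<42u+120$.

If $u\le16$, then $T\le6u+28$, so $D+3\le u(6u+63)/4\le636$. This contradicts $D\ge640$. Hence $u\ge17$, that is, $h\ge14$. Now $42u+120<4u^2$, so $T<8u$ and $r\le W/2<5u+3/2\le7h$.

In particular, $3r2^{-h}\le21h2^{-h}<0.02$.

**Step 2: $\omega=2r$, $rh-M\le5$ and $\eta<1$.** Put $a=h+2$, $b=r+1$, $\sigma=rh-M\ge0$ and $J=2r-\omega$. By (14) and $W\le2\omega+1$,
$$T\ge3a+(2b-J),\qquad D+2=ab-J-\sigma.\tag{16}$$
Here $2b-J=\omega+2>0$, so $T^2\ge12a(2b-J)$. With (15) this gives
$$\sigma<6+hJ/2.\tag{17}$$
Since $h\ge14$, it follows that $J\ge0$. Also (13) gives $\eta>2J-1$.

Let $t\in\{1,2\}$. By convexity, $2^{-m}\le2^{-h}+2^{-t}(h-m)/(h-t)$ for $t\le m\le h$. So if all $m_i\ge t$, then
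$$\eta<0.02+\frac{3\cdot2^{-t}\sigma}{h-t}.\tag{18}$$
Taking $t=1$ and using (17), we get $2J-1<0.72+0.81J$, so $J\le1$. Then $\sigma<6+h/2\le h-1$, so all $m_i\ge2$. Taking $t=2$ in (18) gives $\eta<0.77$. Thus $J=0$, and (17) gives $\sigma\le5$.

**Step 3: parity.** Now (16) gives $ab\ge D+2$ and $T\ge3a+2b$. If $r$ is odd, then $b$ is even and $T\ge\mu(D)$, a contradiction.

So $r=2k$. Each of the two arcs between $p_0$ and $p_k$ contains $k-1$ whole cells. By (5), it also contains parts of cells $0$ and $k$ of lengths greater than $m_0$ and $m_k$. Any $k+1$ legs have total length at least $(k+1)h-\sigma$. By (6), the distance between the tips of legs $0$ and $k$ therefore exceeds
$$2\big((k+1)h-\sigma\big)+4(k-1)-\eta=D+h-\sigma-4-\eta>D.$$
This contradiction proves $n\le3D+9-\mu(D)$.

### The bound in terms of $n$

Let $G$ have order $n\ge1920$, diameter $D$ and $\rho\le\lambda_*$. The bound just proved, applied with $640$, shows that $D>640$. So $T=3D+9-n\ge\mu(D)$, and (12) gives
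$$T^2\ge24(D+2)=8(n+T-3).$$
Thus $T\ge4+\sqrt{8n-8}$, which is the stated inequality.

For an integer $v\ge6$, take $(a,b)=(4v,6v)$ and $D=24v^2-2$. The construction has $n=72v^2-24v+3$ and attains equality. ∎

## 4. A circle map

For $t\ge s$, let $H(s,t)$ be the maximum of the left side of (3) over $p\in\mathbb Z$. By (4), the maximum is attained, $H$ is continuous, $H(s,s)=0$, and $H(s,t)\to2$ as $t\to\infty$. From the form of (3), $H$ strictly increases in $t$ and strictly decreases in $s$.

So for $w_m<2$, the number $F_m(s)$ is the unique $t>s$ with $H(s,t)=w_m$, and $F_m$ is strictly increasing. Since $H(s,t)=H(s+1,t+1)=H(-t,-s)$,
$$F_m(s+1)=F_m(s)+1,\qquad F_m(-F_m(s))=-s.\tag{19}$$
In particular $F_m$ is a bijection of $\mathbb R$. If a tight $m$-cell $[s,t]$ is marked at an integer nearest to its midpoint, then $t=F_m(s)$.

Write $F=F_1$ and $L=L_1$. When $L$ is finite,
$$F(j-L/2)=j+L/2\qquad(j\in\mathbb Z).\tag{20}$$

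**Lemma 7.** *Let $x_i=F^i(x_0)$ for $i\in\mathbb Z$, and suppose $x_k=x_0+K$ for positive integers $k,K$. Put $c_i=(x_{i-1}+x_i)/2$. For all integers $i,j,t$, the numbers $c_j-c_i-t$ and $(j-i)K/k-t$ have the same sign (positive, zero or negative).*

*Proof.* We may assume $d=j-i>0$. If $x_{i+d}>x_i+t$, then applying $F^d$ repeatedly gives $x_{i+kd}>x_i+kt$, that is, $dK>kt$. The same argument works with $=$ and with $<$. So $x_{i+d}-x_i-t$ has the sign of $dK/k-t$ for every $i$. Average this over $i-1$ and $i$. ∎

## 5. Proof of Theorem 2

**Proposition 8.** *If $g\ge7r$, then $B(g,r)$ is the unique graph of least spectral radius among closed quipus of girth $g$ and order $g+r$. Moreover $R(g/r)<2\cosh\theta_0$.*

*Proof.* Consecutive legs of $B(g,r)$ are at least $7$ apart. By (7), cutting halfway between them gives a non-tight tiling at $\theta_0$. This proves the last assertion.

Let $G$ have least spectral radius $2\cosh\theta$ in the class, so that $0<\theta<\theta_0$. By Lemma 6, $G$ has a tight tiling $(s_i)$. By (7), $G$ is a necklace, and so it has $r$ legs. Let $c_i$ be the midpoint of cell $i$.

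The mark $p_i$ is an integer nearest to $c_i$. Otherwise, moving it to a nearest integer would give a necklace in the class with a non-tight tiling, and hence with smaller spectral radius. It follows that $s_i=F(s_{i-1})$ for all $i$.

The nearest integer is also unique. Otherwise, moving $p_i$ to the other nearest integer would give a tiled necklace in the class, which by minimality also has spectral radius $2\cosh\theta$. Both tilings would satisfy (9). But the move exchanges the distinct positive numbers $p_i-s_{i-1}$ and $s_i-p_i$, so it changes the product in (9).

Thus $p_i=\lfloor c_i+1/2\rfloor$. Put $\alpha=g/r$. Lemma 7 gives $\lfloor d\alpha\rfloor\le c_{i+d}-c_i\le\lceil d\alpha\rceil$. The same bounds follow for $p_{i+d}-p_i$, so $|p_{i+d}-p_i-d\alpha|<1$.

Reindex so that the periodic sequence $p_i-i\alpha$ is largest at $i=0$, and rotate so that $p_0=0$. Then $i\alpha-1<p_i\le i\alpha$ for all $i$. Hence $G\cong B(g,r)$. ∎

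**Corollary 9.** *Let $g\ge7r$. A necklace $G$ with girth $g'$ and $r'$ leaves, where $g'/r'<g/r$, has $\rho(G)>R(g/r)$.*

*Proof.* The $r$-fold cyclic cover of $G$ has $rr'$ leaves and girth $g'r<gr'$. Subdivide cycle edges until the girth is $gr'$. By (K3) the spectral radius strictly decreases. By Proposition 8 it is still at least $R(g/r)$. ∎

*Proof of Theorem 2.* The hypotheses give $n\ge2D+2$ and $D\ge11$. Let $G$ have order $n$, diameter $D$ and $\rho(G)<2\cosh\theta_0$. By (K1) and (1), $G$ is a closed quipu. By Lemma 6 and (7), it is a necklace. Its girth $g'$ satisfies $\lfloor g'/2\rfloor+1\le D$, so $g'\le2D-1$. It has $r'=n-g'$ leaves. Therefore
$$\text{either }(g',r')=(2D-1,r),\quad\text{or}\quad \frac{g'}{r'}\le\frac{2D-2}{r+1}.\tag{21}$$

Note also that a necklace of girth $2D-1$ has diameter exactly $D$ if the bases of any two leaves are at distance at most $D-2$.

(a) Here $r$ is odd and $\alpha=(2D-1)/r\ge7$. In $B(2D-1,r)$, any two bases are at distance at most
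$$\lceil(r-1)\alpha/2\rceil=\lceil D-\tfrac12-\tfrac\alpha2\rceil\le D-4.$$
So this graph has order $n$ and diameter $D$. Every minimizer therefore has $\rho\le R(\alpha)<2\cosh\theta_0$ and satisfies (21). Corollary 9 excludes the second alternative, and Proposition 8 completes the proof.

(b) Here $r$ is even and $\beta=(2D-4)/r\ge7$. Subdivide one cycle edge of $B(2D-4,r)$ three times.

Bases whose indices differ by $r/2$ were joined by two arcs of length $D-2$, and one of these arcs is unchanged. Any other two bases are now at distance at most $(D-2)-7+3$. So the new graph has order $n$ and diameter $D$. By (K3), $\rho_{\min}(n,D)<R(\beta)$.

Since $\beta>2$, we have $(2D-2)/(r+1)<\beta$. Corollary 9 again excludes the second alternative in (21). Proposition 8 gives the lower bound. ∎

## 6. Proofs of Theorems 3 and 4

**Proposition 10.** *Let $n\ge13$, $M=n-D-1\ge3$ and $D\ge2M+1$. Then $\rho_{\min}(n,D)=2\cosh\theta$, where $\theta$ is the least number in $(0,\theta_*]$ at which a chain of length $D$ and weight $M$ exists. All such chains at $\theta$ are tight, and their trees are exactly the minimizers.*

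*Proof.* At $\theta_*$ we have $E_1=0$ and, by (6), $E_{M-1}<2M-2$. So $(m_1,m_2)=(1,M-1)$ with $s_1=0$ is a chain of length $D$. Lemma 5 gives $\rho_{\min}(n,D)\le\lambda_*$.

Let $G$ be a minimizer. We have $D>(2n-2)/3$ and $n\ge D+4$. By (K1) and (1), $G$ is an open quipu with $\rho(G)=2\cosh\theta>2$.

Suppose $G$ has only one vertex of degree three. Then its shortest arm has length $M$, so it contains the spider of (K4). Subdivide the internal path of the other tree in (K4) $D-2M\ge1$ times. By (K3), this gives a tree of order $n$ and diameter $D$ with smaller spectral radius than $G$, which is impossible.

So Lemma 6(b) applies and gives a chain of length $D$ and weight $M$ at $\theta$. By Lemma 5(b) and minimality, no such chain exists at a smaller parameter. For the same reason, every such chain at $\theta$ is tight and its tree is a minimizer. By Lemma 6(b), $G$ is the tree of its chain. ∎

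*Proof of Theorem 4.* The hypotheses are those of Proposition 10. The number $F_m(s)$ is the least right endpoint of an $m$-cell starting at $s$, and it increases with $s$.

Consider initial parts of chains, that is, data with $s_1\ge E_{m_1}$ followed by cells up to $[s_{i-1},s_i]$, where $i\ge1$. By induction on $j$, the least value of $s_i$ over all initial parts with $m_1+\dots+m_i=j$ is $\Phi(j)$. Hence a chain of length $D$ and weight $M$ with last leg $m$ exists if and only if $\Phi(M-m)\le D-E_m$. Apply Proposition 10. ∎

*Proof of Theorem 3.* Put $k=e-4$, $K=D-2$ and $M=e-1=k+3$. The hypothesis says $K\ge7k$. It implies $n\ge14$ and $D\ge2M+1$, so Proposition 10 applies. Let $\theta$ be as in that proposition.

Take leg lengths $(2,1,\dots,1,2)$ with $k-1$ ones, cut points $s_i=9/2+7(i-1)$ for $1\le i\le k$, and marks at the midpoints. By (7), this is a chain of length $D$ at $\theta_0$. Hence $\theta\le\theta_0$.

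Now consider any chain of length $D$ and weight $M$ at $\theta$. It is tight. By (7), its interior legs have length one and its end legs have length at most two. Since $M\ge4$, it has an interior leg or an end leg of length two, so $L$ is finite. By (6), $L\ge L_1(\theta_*)>4$.

Suppose $m_1=1$. Then $r\ge3$, $m_2=1$, and
$$s_2\ge s_1+L\ge L>1+L/2=E_2.$$
Replacing the first two legs by one leg of length two, and dropping $s_1$ and $p_2$, gives a non-tight chain of the same length and weight. This is impossible. So $m_1=2$, and likewise $m_r=2$. Thus $r=k+1$, and tightness gives
$$s_1=1+L/2,\qquad s_k=D-1-L/2.$$

Every mark is an integer nearest to the midpoint of its cell, since otherwise moving it would give a non-tight chain. Hence $s_{i+1}=F(s_i)$ for $1\le i<k$. So all chains of length $D$ and weight $M$ at $\theta$ have the same cut points. Conversely, by (4), every choice of nearest integers as marks gives such a chain. It remains to locate the midpoints.

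Let $x_i=F^i(L/2)$ for $i\in\mathbb Z$, and let $c_i=(x_{i-1}+x_i)/2$. Then $s_{i+1}=1+x_i$ for $0\le i<k$, so the midpoints of the cells are $1+c_1,\dots,1+c_{k-1}$.

Since $x_{k-1}=K-L/2$, (20) gives $x_k=x_0+K$. It also gives $x_{-1}=-x_0$. By (19), $x_{-1-i}=-x_i$ for all $i$, and so $c_{-i}=-c_i$.

Apply Lemma 7 to the indices $-i$ and $i$. For every integer $t$, the numbers $2c_i-t$ and $2iK/k-t$ have the same sign. Taking $t=2q\pm1$ for an integer $q$, we obtain
$$|c_i-q|\le\tfrac12\iff|iK/k-q|\le\tfrac12.$$
So the admissible marks of the $i$-th cell are exactly the integers nearest to $1+iK/k$. Proposition 10 completes the proof. ∎

**Failure at $n=7e-22$.** Let $e\ge6$ and $n=7e-22$, so that $K=6k$. Take $\lambda^2=3+\sqrt2$, for which $y^4-2y^3+y^2-2y+1=0$. By (2),
$$\exp(L_1\theta)=\frac{y^2+y-1}{y^2-y-1}=y^3,\qquad \exp(L_2\theta)=\frac{y^3+y^2+y-1}{y^3-y^2-y-1}=y^6.$$
Thus $L_1=6$ and $L_2=12$. The tree described in Theorem 3 is the tree of the tight chain with $s_i=6i-2$, so its spectral radius is $\lambda$. But $s_2=10>8=E_3$. Merging the first two legs into one leg of length three gives a non-tight chain. Its tree has the same order and diameter and a smaller spectral radius.
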